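# Extensional Constant Arrays with Lemmas of Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verification tools model initialized memory with constant arrays. Preiner, Niemetz and Barrett recently gave a calculus for extensional constant arrays over finite and infinite index domains. Its satisfiability soundness depends on a derivation strategy, and we show that it can need exponentially many lemmas. Procedures that instantiate the array axioms have quadratic bounds. We present a calculus that is sound, complete and terminating under every strategy, over any base theory and for all array sorts, including nested arrays and arrays used as indices. On an input of size $n$ it adds $O(n)$ lemmas of total size $O(n\log n)$. This size is optimal for model-preserving reductions to uninterpreted functions. We also show that a candidate interpretation can be checked in expected linear time. As a consequence, flat array formulas have reductions of size $O(n)$ when lemmas may use bit-vectors.

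## 1 Introduction

SMT solvers usually reason about arrays by refinement. They treat the array operators as uninterpreted, obtain a candidate interpretation, and add a lemma if the candidate violates the array semantics. Two costs arise: the size of the added lemmas, and the time needed to check a candidate.

Preiner, Niemetz and Barrett [1] formalize this approach for extensional constant arrays as a calculus CAEXT, which covers both finite and infinite index domains. They prove refutational soundness for all derivations, and satisfiability soundness for derivations that record conflicting propagations of default values first. Their model construction treats one array sort, and they give no bound on the length of derivations. The propagation map that checks one candidate can have quadratically many entries.

In this paper, we remove these restrictions and determine both costs. Our *contributions* are the following.

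- We show that CAEXT needs $2^{\Omega(n)}$ lemmas on some inputs of size $n$, whatever the strategy (Proposition 1).
- We present a calculus TAEXT that is refutationally sound and satisfiability sound under *every* strategy. Arrays may be elements, indices, and arguments or results of uninterpreted functions. Every derivation ends after $O(n)$ lemmas of total size $O(n\log n)$ (Theorems 1–3).
- We prove a matching $\Omega(n\log n)$ bound for model-preserving reductions to uninterpreted functions (Theorem 4).
- For flat array literals, we check a candidate in expected time $O(n)$, without error. This yields reductions of size $O(n)$ if bit-vectors are available (Theorems 5–7).

*Related Work.* Stump et al. [2] introduced constant arrays in 2001. The procedures of Bradley et al. [3] and of de Moura and Bjørner [4] instantiate axioms at pairs of a write and an index term, which gives a quadratic bound even for one array sort. Brummayer and Biere [5] and Christ and Hoenicke [6] instead use lemmas that describe paths of writes and equalities. Hoenicke and Schindler [7] and CAEXT extend this approach to constant arrays. Raya and Kunčak [8] prove membership in NP for richer array logics. We know of no earlier subquadratic bound for extensional arrays, even without constant arrays.

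Our calculus combines short codes for addresses, as used by Manolios et al. [9], with path copying [10] and equality testing by unique representation [11]. Checking one sequential memory by sorting its accesses is classical (cf. [12]), and we use it in Theorem 7. Proposition 1 adapts the familiar diamond formulas (see [13]). Theorem 4 uses the product argument that goes back to McKinsey [14].

The candidate check is a problem of connectivity under one color fault. Petruschka et al. [15] give labels and oracles for this problem, and offline dynamic connectivity [16] solves our version in time $O(n\log n)$. Our linear algorithm alternates reduction and sampling, in the manner of Karger, Klein and Tarjan [17]. Its decomposition step is related to Rizzi's cycle bases [18], and its averaging step resembles the one in Haussler's packing lemma [19].

## 2 Preliminaries

We work in many-sorted logic with equality, *ite*, and a two-valued sort $\mathsf{Bool}$. Formulas are quantifier-free and are regarded as terms of sort $\mathsf{Bool}$. The *size* of a set of formulas is the number of nodes and edges of its term graph, with equal subterms shared. A vector $\beta=(\beta_{h-1},\dots,\beta_0)$ of Boolean terms is read as a binary number. A comparison of two such numbers abbreviates a formula of size $O(h)$.

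A *base theory* is any class of interpretations of some signature, for example the empty theory, arithmetic or bit-vectors. Its sorts, which include $\mathsf{Bool}$, are the *base sorts*. For a base sort $s$ and a positive integer $k$, the *cardinality atom* $|s|\ge k$ states that the domain of $s$ has at least $k$ elements. For sorts of known size, it is just $\top$ or $\bot$.

Running times refer to a word RAM with $O(\log n)$-bit words that can draw random integers in unit time.

## 3 A Theory of Extensional Constant Arrays

We fix a base theory and a finite set of sorts, built from base sorts with the constructor $(\sigma\to\tau)$ and closed under taking components. Constants hidden in $O(\cdot)$ depend only on this set. The array operators are the read $a[i]$, the write $a\langle i\triangleleft u\rangle$ and the constant array $\langle v\rangle$. An *input* $A$ is a finite set of formulas over the base symbols, the array operators and uninterpreted function symbols of any sorts.

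An *abstract interpretation* follows the base theory on base sorts and base symbols, and treats all other sorts and symbols as uninterpreted. It is an *array interpretation* if each array sort denotes the full function space and the array operators have their standard meaning. An input is *satisfiable* if it has an array model.

No procedure for this theory can ignore cardinalities, since
$$\langle\bot\rangle\langle i_1\triangleleft\top\rangle\cdots\langle i_k\triangleleft\top\rangle\approx\langle\top\rangle$$
can be satisfied exactly when the index sort has at most $k$ elements. CAEXT expresses such conditions with a quantifier. We use cardinality atoms.

**Definition 1 (Reduction).** A *base assignment* for $A$ is an interpretation of the base theory together with values for the base-sorted constants of $A$. A formula $\psi$ is a *reduction* of $A$ if the base assignments that extend to abstract models of $\psi$ are exactly those that extend to array models of $A$. It may contain cardinality atoms and fresh uninterpreted sorts and symbols.

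Lemmas that describe paths can be very expensive. Consider the unsatisfiable formula
$$D_n:\quad a_0[k]\not\approx a_n[k]\ \wedge\ \bigwedge_{t=1}^n\Big(k\not\approx i_t^0\wedge k\not\approx i_t^1\wedge\bigvee_{b\in\{0,1\}}a_t\approx a_{t-1}\langle i_t^b\triangleleft u\rangle\Big).$$

**Proposition 1.** *Over uninterpreted index and element sorts, every CAEXT refutation of $D_n$ adds at least $2^n$ lemmas.*

All proofs are in the appendix.

## 4 Calculus

We represent each array by a binary tree with $N=2^h=O(n)$ leaves, where $n$ is the size of the input $A$. Uninterpreted predicates assign a leaf position to each index. A read follows one branch, and a write preserves the $h$ subtrees next to one branch. Thus no lemma has to relate a read to a write.

### 4.1 Base Calculus

For every array sort $\alpha=(\sigma\to\tau)$, we introduce fresh sorts $\alpha_1,\dots,\alpha_h$ for the nodes of each height, and set $\alpha_0=\tau$. We use the following fresh symbols, with separate copies for each $\alpha$ and each height $d\ge1$:

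- $\mathit{root}:\alpha\to\alpha_h$ and $\mathit{arr}:\alpha_h\to\alpha$;
- a child function $\alpha_d\times\mathsf{Bool}\to\alpha_{d-1}$, written $x\cdot\beta$, and $\mathit{pair}:\alpha_{d-1}\times\alpha_{d-1}\to\alpha_d$;
- $\mathit{fill}_d:\tau\to\alpha_d$ for constant subtrees, where $\mathit{fill}_0(v)$ stands for $v$;
- a vector $\mathit{code}$ of $h$ predicates on $\sigma$, and $\mathit{dec}:\mathsf{Bool}^h\to\sigma$;
- a vector $\lambda$ of $h$ Boolean constants for the last position in use, and a padding constant $\omega:\tau$.

For an array term $a$ and a vector $\beta$, the nodes on branch $\beta$ and their siblings are
$$a^\beta_h=\mathit{root}(a),\qquad a^\beta_d=a^\beta_{d+1}\cdot\beta_d,\qquad \bar a^\beta_d=a^\beta_{d+1}\cdot\neg\beta_d\qquad(0\le d<h).$$
For $\beta=\mathit{code}(i)$ we write $a^i_d$ and $\bar a^i_d$.

**Definition 2 (Named Terms, Walks, Rows).** We proceed from outer sorts to inner sorts. The set $T_s$ of *named terms* of sort $s$ contains the subterms of $A$ of sort $s$, and the height-0 entries of the rows of all array sorts with element sort $s$. The *walks* of an array sort $\alpha$ are:

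- $(a,\lambda)$ for each $a\in T_\alpha$;
- $(a,\mathit{code}(i))$ for each read $a[i]$ in $A$ with $a:\alpha$;
- $(a,\mathit{code}(i))$ and $(b,\mathit{code}(i))$ for each write $b=a\langle i\triangleleft u\rangle$ of sort $\alpha$ in $A$.

The terms $i$ occurring here are the *index terms* of $\alpha$. Each walk $(a,\beta)$ gives a *path row* $(a^\beta_d)_{0\le d\le h}$ and a *sibling row* $(\bar a^\beta_d)_{0\le d<h}$. There is also a *fill row* $(\mathit{fill}_d(v))_{0\le d\le h}$ for $v=\omega$ and for each $\langle v\rangle$ of sort $\alpha$ in $A$.

Counted with repetitions, the number of rows is $O(n)$ and does not depend on $h$. We let $N=2^h\ge2$ be the least power of two that exceeds the number of rows of every array sort. The base lemmas are as follows.

| Lemma | For each | Formula |
|---|---|---|
| Index | index term $i$ | $\mathit{dec}(\mathit{code}(i))\approx i\ \wedge\ \mathit{code}(i)\le\lambda$ |
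| Read | $a[i]$ in $A$ | $a[i]\approx a^i_0$ |
| Write | $b=a\langle i\triangleleft u\rangle$ in $A$ | $b^i_0\approx u\ \wedge\ \bigwedge_{d<h}\bar b^i_d\approx\bar a^i_d$ |
| Const | $c=\langle v\rangle$ in $A$ | $c^\lambda_0\approx v\ \wedge\ \bigwedge_{d<h}(\lambda_d\Rightarrow\bar c^\lambda_d\approx \mathit{fill}_d(v))$ |
| Root | $a\in T_\alpha$ | $\mathit{arr}(\mathit{root}(a))\approx a\ \wedge\ \bigwedge_{d<h}(\neg\lambda_d\Rightarrow\bar a^\lambda_d\approx \mathit{fill}_d(\omega))$ |
| Fill | fill row $x$ | $\bigwedge_{d\ge1}(x_d\cdot\bot\approx x_{d-1}\wedge x_d\cdot\top\approx x_{d-1})$ |
| Ext | path or fill row $x$ | $\bigwedge_{d\ge1}x_d\approx \mathit{pair}(x_d\cdot\bot,\ x_d\cdot\top)$ |

Array disequalities get no witness indices. This matters when arrays are indices or function arguments, where quadratically many pairs of arrays may have to be told apart.

### 4.2 Finite Sort Extension

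For each sort $s$ of the input and $1\le k\le N$, we define a formula $[s{:}k]$. It depends only on the base domains, and it holds exactly when $\min(|s|,N)=k$ in array interpretations over these domains. For a base sort, it is a combination of at most two cardinality atoms. For $\alpha=(\sigma\to\tau)$ and $1<k<N$, let
$$[\alpha{:}1]=[\tau{:}1],\qquad [\alpha{:}k]=\bigvee_{t^j=k}\big([\tau{:}t]\wedge[\sigma{:}j]\big),\qquad [\alpha{:}N]=\neg\bigvee_{j<N}[\alpha{:}j].$$
These formulas have total size $O(Nh)$. Finite index sorts are handled by the lemmas
$$[\sigma{:}k]\Rightarrow\lambda=k-1\qquad(1\le k\le N).\tag{Size}$$
Finite element sorts need more care.

**Example 1.** Seventeen arrays with four indices and Boolean elements cannot be pairwise distinct. However, the walks to $\lambda=3$ never look inside the subtree for positions $0$ and $1$. The lemmas so far allow this subtree to take seventeen different values.

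We therefore bound the number of nodes of height $d$ by $|\tau|^{2^d}$. To do this with $O(h)$ bits per row, we share the bits between the possible values of $|\tau|$.

Let $J=\lceil\log_2h\rceil$, so that $J<h$ and $h\le2^J<2h$. For $0\le j\le J$, take a fresh Boolean constant $p_j$, a vector $z_j$ of $2^j$ fresh Boolean constants, and another such vector $y_{x,j}$ for each row $x$. Take a fresh sort $\nu$ and fresh functions $\mathit{num}_j:\mathsf{Bool}^{2^j}\to\nu$ and $\mathit{node}_d:\nu\to\alpha_d$. Each row $x$ has the two lemmas
$$\bigwedge_{j\le J}y_{x,j}\le z_j\ \wedge\bigwedge_{\substack{e\ge0,\ d\ge1\\ e+d\le J}}\big(p_e\Rightarrow x_d\approx \mathit{node}_d(\mathit{num}_{e+d}(y_{x,e+d}))\big),\tag{Count}$$
$$[\tau{:}1]\Rightarrow\bigwedge_{d\ge1}x_d\approx \mathit{fill}_d(\omega).\tag{Unit}$$
For each $t$ with $2\le t<N$, let $e(t)$ be the least $e\ge0$ with $t\le2^{2^e}$. Then $e(t)\le J$, and we have the lemma
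$$[\tau{:}t]\Rightarrow p_{e(t)}\wedge\bigwedge_{j=e(t)}^Jz_j=t^{2^{j-e(t)}}-1.\tag{Elem}$$
Each number on the right fits into $2^j$ bits.

Let $\mathcal L(A)$ be the set of all these lemmas, for all array sorts. It has $O(n)$ members. Apart from the shared formulas $[s{:}k]$, each has size $O(h+2^J+J^2)=O(h)$. Hence $\mathcal L(A)$ has size $O(n\log n)$.

### 4.3 Correctness

A *configuration* of TAEXT is $\mathsf{unsat}$ or a pair $\langle F,\mathcal I\rangle$. Here $F$ is a set of formulas, and $\mathcal I$ is $\mathsf{none}$ or an abstract interpretation of all symbols, including the fresh ones. Derivations start from $\langle A,\mathsf{none}\rangle$ and use three rules:
$$\textsf{Interp}\ \frac{\mathcal I=\mathsf{none}\qquad\mathcal I'\models F}{\mathcal I:=\mathcal I'}\qquad\qquad\textsf{Conf}\ \frac{F\text{ has no abstract model}}{\mathsf{unsat}}$$
$$\textsf{Refine}\ \frac{\mathcal I\ne\mathsf{none}\qquad L\in\mathcal L(A)\qquad\mathcal I\not\models L}{F:=F\cup\{L\}\qquad\mathcal I:=\mathsf{none}}$$

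The following theorems hold for every choice of interpretations and lemmas.

**Theorem 1 (Refutational Soundness).** *If a derivation reaches $\mathsf{unsat}$, then $A$ is unsatisfiable.*

**Theorem 2 (Satisfiability Soundness).** *If a derivation reaches a configuration $\langle F,\mathcal I\rangle$ to which no rule applies, then $A$ has an array model. This model agrees with $\mathcal I$ on the base theory and on all base-sorted subterms of $A$.*

**Theorem 3 (Termination).** *On an input of size $n$, every derivation has $O(n)$ steps, and the lemmas it adds have total size $O(n\log n)$. Moreover, the conjunction of $A\cup\mathcal L(A)$ is a reduction of $A$.*

In particular, satisfiability is decidable whenever the existence of abstract models is.

### 4.4 Optimality

Let the base theory be empty, with one sort $\sigma$ besides $\mathsf{Bool}$. The formula
$$E_n:\quad\langle\bot\rangle\langle i_1\triangleleft\top\rangle\cdots\langle i_n\triangleleft\top\rangle\ \approx\ \langle\bot\rangle\langle j_1\triangleleft\top\rangle\cdots\langle j_n\triangleleft\top\rangle$$
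has size $O(n)$ and states that $\{i_1,\dots,i_n\}=\{j_1,\dots,j_n\}$.

**Theorem 4 (Optimality).** *Every reduction of $E_n$ has at least $\log_2n!=\Omega(n\log n)$ distinct Boolean subterms.*

This bound also applies to lazy procedures over the same language. Suppose that a procedure never excludes a base assignment that has an array model, and accepts a candidate only if its base assignment has one. While its current formula is smaller than the bound, that formula is not a reduction, so it has a model that the procedure cannot accept. If the procedure always terminates, some run therefore reaches the bound.

## 5 Integration

A solver need not refine a candidate whose base assignment is already correct. In CAEXT, this test is the task of the propagation rules and the strategy. We show that it takes linear time. As in [1], we consider flat literals over one array sort, with array disequalities replaced by witness reads.

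**Definition 3 (Check Problem).** An instance consists of $n$ literals of the forms
$$a\approx b,\qquad b\approx a\langle i\triangleleft u\rangle,\qquad a\approx\langle v\rangle,\qquad u\approx a[i],$$
where $a,b,i,u,v$ are constants. It also gives the values of the index and element constants, numbered by integers in $O(n)$, and the number $\min(|\sigma|,n+1)$. The question is whether the array constants have values that satisfy all literals.

**Theorem 5 (Linear Check).** *The check problem is solved by a randomized algorithm that never errs and runs in expected time $O(n)$.*

Theorem 5 rests on a result about graphs. For an edge-colored multigraph $G$, let $G-x$ be $G$ without its edges of color $x$. A *query* $(v,x)$ asks for a name of the component of $v$ in $G-x$. Two queries with the same color must get the same name exactly when their components coincide.

**Theorem 6 (Color Deletion).** *Let a multigraph and a list of queries have total size $m$, with vertices and colors numbered by integers in $O(m)$. Then all queries can be answered, without error, in expected time $O(m)$.*

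Theorem 4 does not cover lemmas that use a new finite sort of growing size. A solver with bit-vectors has such sorts, and with them the logarithm disappears.

**Theorem 7 (Linear Reduction).** *Let $A$ have size $n$ and one array sort, whose index and element sorts are base sorts. Suppose that arrays occur only in atoms of the forms in Definition 3. If bit-vectors of width $O(\log n)$ may be used, and each bit-vector numeral or operator counts as one symbol, then $A$ has a polynomial-time computable reduction of size $O(n)$.*

## 6 Conclusion

We have given a calculus for extensional constant arrays that needs no strategy and covers all array sorts. Its total lemma size, $O(n\log n)$, is optimal for reductions to uninterpreted functions. For flat inputs, we obtained an expected linear-time check and a linear-size reduction with bit-vectors.

These are worst-case results, and we have not implemented the procedures. The constants in our proof of Theorem 6 are very large. We leave open whether that theorem holds for a deterministic algorithm.

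## Appendix

### A Correctness of the Calculus

**Lemma 1.** *Every array interpretation $\mathcal A$ has an expansion by the fresh sorts and symbols that satisfies $\mathcal L(A)$.*

*Proof.* We treat the array sorts from outer to inner, so that the terms in $T_\alpha$ already have values when we reach $\alpha=(\sigma\to\tau)$.

Set $\lambda=\min(|\sigma^{\mathcal A}|,N)-1$. Choose distinct indices $\iota_0,\dots,\iota_\lambda$ that include the values of all index terms, such that any two distinct values of terms in $T_\alpha$ differ at some $\iota_p$. If $|\sigma^{\mathcal A}|\le N$, take all indices. Otherwise, note that $k$ distinct functions are separated by at most $k-1$ arguments, because each new witness splits a class of functions not yet separated. The number of index terms plus $|T_\alpha|$ is at most the number of walks, which is less than $N$. So the choice is possible.

Let $\mathit{code}(\iota_p)=p$ and $\mathit{dec}(p)=\iota_p$, and choose $\omega$ arbitrarily. Interpret $\alpha_d$ as the set of words of length $2^d$ over $\tau^{\mathcal A}$. Let $x\cdot\bot$ and $x\cdot\top$ be the left and right halves of $x$, let $\mathit{pair}$ be concatenation, and let $\mathit{fill}_d(v)$ be the constant word. Put
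$$\mathit{root}(f)=f(\iota_0)\cdots f(\iota_\lambda)\,\omega\cdots\omega .$$
This map is injective on the values of $T_\alpha$, and we let $\mathit{arr}$ invert it there.

Now $a^\beta_d$ is the aligned block of length $2^d$ that contains position $\beta$. The blocks $\bar a^\beta_d$ partition the other positions, and $\bar a^\beta_d$ lies to the left of $\beta$ exactly when $\beta_d$ is true. Hence the base lemmas hold, as do Size and Unit.

Let $t=|\tau^{\mathcal A}|$. If $2\le t<N$, make only $p_{e(t)}$ true and set the $z_j$ as Elem requires. Let $\mathit{num}_j$ return the number denoted by its arguments. Let $\mathit{node}_d$ enumerate the $t^{2^d}$ words of $\alpha_d$, starting from $0$, and let $y_{x,e(t)+d}$ be the number of $x_d$ for $1\le d\le J-e(t)$. Set all remaining vectors to zero. For other values of $t$, make all $p_j$ false and all vectors $y_{x,j},z_j$ zero. In both cases, Count and Elem hold. ∎

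For the converse, let $\mathcal I$ be an abstract model of $A\cup\mathcal L(A)$. For a sort $s$ of the input, let $s^{\mathcal A}$ be its domain in array interpretations over the base domains of $\mathcal I$. For a given array sort, a *node of height $d$* is the value in $\mathcal I$ of an entry $x_d$ of a row.

**Lemma 2.** *For $d\ge1$, there are at most $t^{2^d}$ nodes of height $d$, where $t=|\tau^{\mathcal A}|$.*

*Proof.* There are fewer than $N$ nodes of each height, which settles the case $t\ge N$. Unit settles the case $t=1$. Otherwise, let $e=e(t)$. If $e+d\le J$, then by Elem and Count every node of height $d$ is the image of one of $t^{2^d}$ vectors under a fixed function. If $e+d>J$, we use $t^2>2^{2^e}$, which follows from $t\ge2$ and the minimality of $e$. It gives
$$t^{2^d}>2^{2^{e+d-1}}\ge2^{2^J}\ge N.\qquad∎$$

**Lemma 3.** *There is an array model of $A$ that agrees with $\mathcal I$ on the base theory and on all base-sorted subterms of $A$.*

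*Proof.* In this proof, a term stands for its value in $\mathcal I$. Let $V_s$ be the whole domain if $s$ is a base sort, and the set of values of $T_s$ otherwise. By induction on sorts, we construct injections $\phi_s:V_s\to s^{\mathcal A}$ that commute with the reads, writes and constant arrays in $A$. For base sorts, $\phi_s$ is the identity. Let $\alpha=(\sigma\to\tau)$.

*From nodes to words.* We define injections $W_d$ from the nodes of height $d$ to the words of length $2^d$ over $\tau^{\mathcal A}$. Nodes of height $0$ lie in $V_\tau$, and we take $W_0=\phi_\tau$. Call a node of height $d\ge1$ *open* if it occurs in a path row or a fill row. Both children of an open node are nodes, by Definition 2 and Fill. For open $x$, put
$$W_d(x)=W_{d-1}(x\cdot\bot)\,W_{d-1}(x\cdot\top).$$
Two open nodes with the same word have the same children, and so are equal by Ext. By Lemma 2, $W_d$ extends injectively to the remaining nodes.

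For $a\in V_\alpha$, let $w_a=W_h(\mathit{root}(a))$. All nodes of positive height in a path row are open. So for every walk $(a,\beta)$, the words $W_d(a^\beta_d)$ and $W_d(\bar a^\beta_d)$ are the blocks of $w_a$ described in the proof of Lemma 1. By Fill, $W_d(\mathit{fill}_d(v))$ is constantly $\phi_\tau(v)$ for every fill row. The lemmas Read, Write, Const and Root now give:

1. $w_a(\mathit{code}(i))=\phi_\tau(a[i])$ for each read $a[i]$ in $A$.
2. For each write $b=a\langle i\triangleleft u\rangle$ in $A$, the word $w_b$ is $w_a$ with position $\mathit{code}(i)$ set to $\phi_\tau(u)$.
3. For each $c=\langle v\rangle$ in $A$, we have $w_c(p)=\phi_\tau(v)$ for all $p\le\lambda$.
4. Distinct $a,b\in V_\alpha$ have distinct roots, and hence distinct words. Both words equal $\phi_\tau(\omega)$ beyond $\lambda$, so they differ at some $p\le\lambda$.

*From words to arrays.* By Index and the injectivity of $\phi_\sigma$, the assignment $\phi_\sigma(i)\mapsto \mathit{code}(i)$ on index terms is a well-defined injection into $\{0,\dots,\lambda\}$. We extend it to a surjection $g:\sigma^{\mathcal A}\to\{0,\dots,\lambda\}$ such that
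$$g^{-1}(\mathit{code}(i))=\{\phi_\sigma(i)\}\quad\text{for every index term } i.$$
If $|\sigma^{\mathcal A}|\le N$, then $\lambda+1=|\sigma^{\mathcal A}|$ by Size, and we extend to a bijection. Otherwise $\lambda+1=N$. Fewer than $N$ positions are taken, so we can map the remaining indices onto the remaining positions.

Define $\phi_\alpha(a)=w_a\circ g$. By (1)–(3), this map commutes with the array operators in $A$. By (4) and the surjectivity of $g$, it is injective.

Finally, for each application $f(t_1,\dots,t_k)$ of an uninterpreted symbol in $A$, including constants, set
$$f^{\mathcal A}(\phi(t_1),\dots,\phi(t_k))=\phi(f(t_1,\dots,t_k)).$$
This is consistent because the maps $\phi$ are injective, and we complete $f^{\mathcal A}$ arbitrarily. By induction on terms, every subterm $t$ of $A$ has value $\phi(t)$ in $\mathcal A$. For equalities, this again uses injectivity. Hence $\mathcal A\models A$. ∎

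*Proof of Theorems 1–3.* If $A$ is satisfiable, then by Lemma 1 every subset of $A\cup\mathcal L(A)$ has an abstract model. So Conf never applies, which proves Theorem 1.

If no rule applies to $\langle F,\mathcal I\rangle$, then $\mathcal I\neq\mathsf{none}$, since otherwise Interp or Conf would apply. Thus $\mathcal I\models A\cup\mathcal L(A)$, and Lemma 3 gives Theorem 2.

A stored interpretation satisfies $F$, so Refine adds each lemma at most once. Any two applications of Interp are separated by one of Refine. The bounds in Theorem 3 therefore follow from those on $\mathcal L(A)$. Its last claim follows from Lemmas 1 and 3. ∎

### B Lower Bounds

*Proof of Proposition 1.* On an input without constant arrays, CAEXT [1, Sect. 4.1] adds two kinds of lemmas:

- witness lemmas $a\not\approx c\Rightarrow a[k_{a,c}]\not\approx c[k_{a,c}]$, for array equality atoms $a\approx c$;
- valid congruence lemmas $R\wedge i\approx j\Rightarrow b[i]\approx c[j]$.

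In a congruence lemma, each read is an input read, a witness read, or the read of a write at its own index. The premise $R$ consists of the array equalities and index disequalities along a walk from $b$ to $c$ through equality atoms and writes. A refutation ends when the formulas, together with the equations $a\langle i\triangleleft u\rangle[i]\approx u$, have no abstract model.

For $s\in\{0,1\}^n$, define an array interpretation as follows. The index $k$ and all $i_t^b$ are distinct, $u=1$, $a_0$ is constantly $0$, and $a_t=a_{t-1}\langle i_t^{s_t}\triangleleft u\rangle$. At each level $t$, only the equality selected by $s_t$ holds. All array terms have value $0$ at $k$, so we can choose witnesses different from $k$ that satisfy all witness lemmas. Now change the read function at a single point, by setting $a_n[k]=1$. Constants introduced by flattening take the values of the terms they name. The result $\mathcal I_s$ is an abstract model of $D_n$, of the write equations, and of all witness lemmas.

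A congruence lemma that is false in $\mathcal I_s$ must contain $a_n[k]$. Its premise is true, so its other read is $a_0[k]$. Its walk crosses every level, so $R$ contains the equality selected by $s_t$ for every $t$. Then $R$ is false in $\mathcal I_{s'}$ for every $s'\ne s$. Thus each lemma excludes at most one of the $2^n$ interpretations, and a refutation must exclude them all. ∎

*Proof of Theorem 4.* Let $\psi$ be a reduction of $E_n$. For each permutation $\pi$ of $\{1,\dots,n\}$, it has an abstract model $\mathcal I_\pi$ in which $\sigma$ denotes $\mathbb N$, $i_k=k$ and $j_k=\pi(k)$. If $\psi$ has fewer than $\log_2n!$ Boolean subterms, then two models $\mathcal I_\pi$ and $\mathcal I_\rho$ with $\pi\ne\rho$ agree on all of them.

Form an interpretation whose domains, except for $\mathsf{Bool}$, are the products of their domains. Uninterpreted symbols with non-Boolean result act componentwise, passing Boolean arguments to both components. Those with Boolean result are evaluated in the first component.

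By induction, every non-Boolean subterm of $\psi$ denotes the pair of its two values, and every Boolean subterm keeps its common value. Indeed, an equality that is true in both factors or false in both has that value in the product. Cardinality atoms are preserved because $\sigma$ remains infinite.

So the product satisfies $\psi$. But for some $k$, the value $j_k=(\pi(k),\rho(k))$ differs from every $i_l=(l,l)$. This base assignment does not extend to an array model of $E_n$, a contradiction. ∎

### C Color Deletion

We use linear-time selection, and the fact that a minimum spanning forest can be computed without error in expected linear time [17]. The *rank* of a multigraph means its cycle rank: edges minus vertices plus components.

A *port* is a query $(v,x)$ where $v$ is incident to an edge of color $x$. To *solve* $G$ is to partition the ports of each color $x$ by the components of $G-x$. Joins of explicitly listed partitions are computed in linear time by graph search.

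**Lemma 4.** *Queries in a forest can be answered in linear time. So can queries in any graph $G$ that has been solved.*

*Proof.* Root the forest, and name $(v,x)$ by the nearest $x$-edge above $v$, or by the root if there is none. A depth-first search with one stack per color finds these names.

For $G$, take a spanning forest $T$ and partition the queries and ports by the components of $T-x$. Each such component is a whole component of $G$ or contains a port of color $x$. So the join of this partition with the solution of $G$ answers the queries. ∎

**Lemma 5.** *Let $G=G_0\supseteq\dots\supseteq G_k=T$, where $T$ is a forest. Suppose that $G_{j+1}$ arises from $G_j$ by deleting the edges of a subgraph $H_j\subseteq G_j$ that lie outside a spanning forest $F_j$ of $H_j$. Then the solution of $G$ is the join of the solutions of the $H_j$ and the partition of the ports of $G$ by the forests $T-x$.*

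*Proof.* Fix a color $x$, and let $\sim$ be the join. Ports related by $\sim$ are connected in $G-x$. Conversely, we show by downward induction on $j$ that $x$-ports of $G$ connected in $G_j-x$ are related. This is clear for $j=k$.

Let $uv$ be an edge of $G_j-x$ that joins two components of $G_{j+1}-x$. It belongs to $H_j$, and the path from $u$ to $v$ in $F_j\subseteq G_{j+1}$ must contain an $x$-edge. Follow this path from each end up to the first $x$-edge. We reach two ports of $H_j$, one in each of the two components, and they are connected in $H_j-x$ through $uv$. So they are related. Together with the induction hypothesis, this proves the claim for $j$. ∎

**The decomposition.** Let the graph to be solved have $m$ edges. Replace each vertex of degree $d$ by a path of $d$ vertices, one for each edge end, using a new color for the path edges. This preserves the answers for the old colors. The resulting graph $G$ has maximum degree at most $3$ and at most $3m$ edges.

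The *core* of the current graph is what remains after repeatedly removing vertices of degree at most $1$. Its vertices of degree $3$ divide it into *threads*, where a cycle component counts as one thread. The *length* of a thread is its number of edges. To *break* a thread is to delete one of its edges, which removes the whole thread from the core.

Let $K\ge48$ be a constant, fixed below. While the core is nonempty, we perform the first of the following steps that applies.

*Cycle step.* If some cycle $H$ consists of at most $K$ threads, output $H$ and break a longest thread on it.

*Phase.* Let $r$ be the current rank. The threads form a cubic graph of girth greater than $K$. So there are at most $3r$ threads and at most $2r$ vertices of degree $3$, and $r>16$.

1. Compute a minimum spanning forest of this cubic graph, weighted by length. Select the $\lceil r/2\rceil$ shortest threads outside the forest, and let $\ell$ be the largest of their lengths.
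2. Let $Q$ consist of the selected threads and all forest threads of length at most $\ell$. It contains every thread shorter than $\ell$. By minimality of the forest, it contains the fundamental cycles of the selected threads, so its rank is $\lceil r/2\rceil$.
3. Starting from $Q$, repeatedly discard pendant threads, and paths of $48$ threads whose inner vertices have degree $2$ in the remaining subgraph. Call the result $H$. At most $r/16$ paths are discarded, and each lowers the rank by at most one.
4. Output $H$. Break the threads of $H$ that lie outside a minimum spanning forest of $H$, still viewed as a subgraph of the cubic graph.

The *weight* of the phase is $M=r\ell$. Its graph $H$ has at most $3M$ edges and minimum degree at least $2$. Every path in $H$ whose inner vertices have degree $2$ in $H$ has at most $48\ell$ edges. The sequence of output graphs satisfies the hypothesis of Lemma 5.

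**Lemma 6.** *The cycles output by cycle steps have at most $3Km$ edges in total. The weights of the phases sum to at most $48m$. The decomposition takes expected time $O(m)$.*

*Proof.* Each break lowers the rank by one. Let $w_t$ be the length of the thread broken when the rank drops from $t$ to $t-1$. Broken threads are edge-disjoint, so $\sum_tw_t\le3m$. This gives the first claim.

Consider a phase with parameters $r$ and $\ell$. After it, the rank lies between $\lfloor r/2\rfloor$ and $9r/16$, and what remains of $Q$ in the current graph has rank at most $r/16$.

Every thread broken later is a longest thread on a cycle that is still intact, where threads are taken at the start of its step. If the broken thread is shorter than $\ell$, then so are all threads on that cycle. Later threads are unions of earlier ones, so the cycle lies in $Q$, and the break lowers the rank of what remains of $Q$. Hence at most $r/16$ threads shorter than $\ell$ are broken after the phase. It follows that
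$$\sum_{r/4<t\le r/2}w_t\ \ge\ \Big(\frac r4-\frac12-\frac r{16}\Big)\ell\ \ge\ \frac M8 .$$
A given $t$ occurs in this sum only for phases with $2t\le r<4t$. There are at most two of these, since $(16/9)^2>2$. So the weights sum to at most $16\cdot3m$.

We maintain the core as a graph of threads, each stored as a linked list with its length. Only $O(m)$ threads are ever created. A cycle can come to have at most $K$ threads only when one of its threads is created by concatenation. It therefore suffices to keep a worklist of new threads and to search to depth $K$ around each, in constant time. A phase takes expected time $O(r)$, plus $O(M)$ to list the edges of $H$. ∎

A cycle is solved in linear time, since deleting a color leaves the arcs between its consecutive edges. It remains to solve the graphs output by phases.

**Splitting the colors.** Let $H$ come from a phase, and let $S$ be a set of colors. Let $E_S$ be the set of edges of $H$ with color in $S$, and let $H_S$ arise from $H$ by contracting all other edges. A vertex of $H_S$ is *mixed* if it is incident to edges of at least two colors, loops included.

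We define a graph $H'_S$ on the mixed vertices. For each $x\in S$ and each component of the subgraph formed by the $x$-edges of $H_S$, it has a path of color $x$ through the mixed vertices of that component. Let $\mu(S)$ and $\epsilon(S)$ be the numbers of vertices and edges of $H'_S$. Clearly $\epsilon(S)\le|E_S|$.

For $x\in S$, two vertices are connected in $H-x$ exactly when their images are connected in $H_S-x$. If the image of an $x$-port is not mixed, it is isolated in $H_S-x$. Two mixed vertices are connected in $H_S-x$ exactly when they are connected in $H'_S-x$, because a path can change color only at mixed vertices. By Lemma 4, a solution of $H'_S$ thus gives the partition of the ports of $H$ with colors in $S$, in time $O(|E_S|)$.

We need the inequality
$$\epsilon(S)\le\sum_{x\in S}\big(\mu(S)-\mu(S\setminus\{x\})\big).\tag{$*$}$$
To prove it, let $H'_S$ have $\epsilon_x$ edges of color $x$. Contracting the $x$-edges turns $H_S$ into $H_{S\setminus\{x\}}$ and maps the mixed vertices onto $\mu(S)-\epsilon_x$ vertices. Every mixed vertex of $H_{S\setminus\{x\}}$ is among these images. This is clear if its preimage is a single vertex. Otherwise, every vertex of its preimage meets color $x$, and one of them also meets another color. So $\mu(S\setminus\{x\})\le\mu(S)-\epsilon_x$, and summing over $x$ gives $(*)$.

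Let $C$ be an integer constant, and put $p=1/(C\ell)$. Add unused colors to those of $H$ until their number $q$ is a multiple of $2C\ell$, and let $s_0=pq$. Choose an integer $s$ uniformly with $s_0/2<s\le s_0$. Permute the colors at random and cut them into blocks of size $s$, possibly with one shorter block at the end. The *children* of $H$ are the graphs $H'_S$ for these blocks $S$.

There are at most $2C\ell$ blocks. One pass over $H$ lists every $E_S$ in order along the at most $3r$ threads. Treating each stretch of a thread between edges of $E_S$ as one edge, we then compute $H_S$ and $H'_S$ in time $O(r+|E_S|)$. So all children are built in time $O(M)$.

**Lemma 7.** *For suitable constants $C$ and $K$, the expected total number of edges in the children of $H$ is at most $M/100$.*

*Proof.* Let $\mu_s$ be the mean of $\mu(S)$ over sets of $s$ colors. By $(*)$, a full block contributes at most $s(\mu_s-\mu_{s-1})$ edges in expectation. There are at most $q/s$ full blocks. When we average over $s$, the sum telescopes, and the full blocks contribute at most
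$$\frac{2q}{s_0}\,\mu_{s_0}=\frac{2\mu_{s_0}}p .$$
The short block contributes at most $3Mp\le3M/C$.

To bound $\mu_{s_0}$, let $S$ be a random set of $s_0$ colors and let $D=4000$. A vertex of $H_S$ is a component $X$ of $H$ without $E_S$. Let $\delta$ be the number of ends of $E_S$-edges in $X$. Every mixed vertex falls into one of three classes.

(a) *$\delta>D$.* There are at most $2|E_S|/D$ such components, which is at most $6pM/D$ in expectation.

(b) *$X$ contains a cycle.* Then $X$ contains more than $K$ vertices of degree $3$ in the core. There are at most $2r/K=2CpM/K$ such components.

(c) *$X$ is a tree, is mixed, and has $\delta\le D$.* Counting degrees shows that $X$ has exactly $\delta-2$ vertices of degree $3$ in $H$. So there are edges $e,f\in E_S$ of different colors, and a walk without backtracking that leaves $e$ through an end $v\in X$ and enters $f$ after passing at most $D-2$ such vertices.

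Count the triples $(e,v,f)$ in $H$ that are joined by such a walk, without reference to $S$. There are at most $6M$ choices for $(e,v)$. The walk has two continuations at each vertex of degree $3$, so there are at most $2^{D-1}\cdot48\ell$ choices for $f$. Two given different colors both lie in $S$ with probability at most $p^2$, and the triple determines $X$. Hence the expected size of this class is at most
$$144\cdot2^DM\ell p^2=144\cdot2^DpM/C.$$

Altogether, the expected number of edges is at most
$$M\Big(\frac{12}D+\frac{4C}K+\frac{288\cdot2^D+3}C\Big).$$
Choose $C$ so that the last term is at most $0.003$, and put $K=1000\,C$. ∎

*Proof of Theorem 6.* To solve a graph with $m$ edges, decompose it and solve the output cycles directly. Solve the children of the phase graphs recursively, after dropping isolated vertices and renumbering vertices and colors. Combine the results by Lemmas 4 and 5. The answer is correct for all random choices.

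By Lemma 6, the expected work outside the recursive calls is $O(m)$. By Lemmas 6 and 7, the recursive calls have at most $48m/100<m/2$ edges in total, in expectation. Summing over the levels of the recursion gives expected time $O(m)$. Restarting whenever twice this bound is exceeded keeps the space linear, so words of $O(\log m)$ bits suffice. Finally, Lemma 4 answers the queries. ∎

### D Checking and Reducing Flat Inputs

*Proof of Theorem 5.* We use the weak equivalence graph of [6]. Its vertices are the array constants. A literal $a\approx b$ gives an edge of a dummy color. A literal $b\approx a\langle i\triangleleft u\rangle$ gives an edge colored by the value of $i$, and *requires* the value $u$ of $b$ at index $i$. A literal $u\approx a[i]$ requires $u$ of $a$ at $i$. A literal $a\approx\langle v\rangle$ requires $v$ of $a$ at every index.

The constraints at different indices are independent. So the instance is solvable exactly when, for every index $x$, no component of $G-x$ has two different required values at $x$.

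It remains to make the requirements of constant arrays explicit within linear size. If two constant-array literals have the same value, join their vertices by a dummy edge and drop one of the literals. Now consider a component $\Gamma$ of $G$ with $c$ constant-array literals, whose values are distinct, and $w\le n$ write edges.

If $c=1$, list the requirement of that literal only at the indices that have some other requirement in $\Gamma$.

If $c\ge2$, then in a solvable instance every index splits $\Gamma$ into at least $c$ parts, and so colors at least $c-1$ of its edges. We therefore reject unless $|\sigma|(c-1)\le w$ and all $|\sigma|$ indices occur as colors in $\Gamma$. The number $\min(|\sigma|,n+1)$ suffices for this test. If the test succeeds, list all $c\,|\sigma|\le2w$ requirements.

We now have $O(n)$ requirements. Theorem 6 names their components, and a radix sort by index and component finds any conflict. ∎

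*Proof of Theorem 7.* Name every read, write and constant array by a fresh constant, and record its defining literal. Replace each remaining array atom $a\approx b$ by a fresh Boolean constant $p$. For fresh $k,u,v$, record the literals $u\approx a[k]$ and $v\approx b[k]$, and add the clause $p\vee u\not\approx v$. Let $A'$ be the resulting array-free formula.

A base assignment extends to an array model of $A$ exactly when it extends to a model of $A'$ under which the following literals pass the check: the recorded literals, and the equalities whose $p$ is true. We replace the other equalities by trivial ones, so that the number $n'=O(n)$ of literals is fixed.

The input of this check can be written as $O(n)$ bit-vector terms of total size $O(n)$. Each index or element constant $t$ is numbered by $c(t)$, where $c$ and $c'$ are fresh functions for its sort. We assert $c'(c(t))\approx t$, and that $c(t)$ is less than the number of such constants. The truth values and the number $\min(|\sigma|,n'+1)$ are given by *ite* terms.

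The algorithm of Theorem 5 never errs, and on every input it has a run of at most $T=O(n)$ steps, including steps that load the input. So it suffices to express that an accepting run of length $T$ exists, where shorter runs are padded. We take fresh constants for the registers and random choices of each step. Apart from memory, each step is then described by a bit-vector formula of constant size.

We may assume that each step $0\le t<T$ accesses one address $\mathit{addr}(t)$, reads $\mathit{old}(t)$ there and writes $\mathit{new}(t)$. Here $\mathit{addr}$, $\mathit{old}$ and $\mathit{new}$ are fresh functions. Take fresh bit-vector constants $\pi_1,\dots,\pi_T<T$, and assert that the pairs $(\mathit{addr}(\pi_j),\pi_j)$ strictly increase lexicographically. The $\pi_j$ then list all steps, sorted by address and time. Assert
$$\mathit{old}(\pi_j)\approx\begin{cases}\mathit{new}(\pi_{j-1})&\text{if }j>1\text{ and }\mathit{addr}(\pi_j)\approx \mathit{addr}(\pi_{j-1}),\\0&\text{otherwise.}\end{cases}$$
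These $O(T)$ constraints can be satisfied exactly when every access reads the value last written to its address, starting from zeroed memory. Together with $A'$, the input constraints and the step formulas, they form a reduction of size $O(n)$. ∎
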